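\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\SAut{\operatorname{SAut}}
\def\ML{\operatorname{ML}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\AA{{\mathbb A}}
\def\K{{\mathbb K}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\tA{{\mathrm A}}
\def\tD{{\mathrm D}}
\def\tE{{\mathrm E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sit}[theorem]{}

\begin{document}

\title[Cones over Du Val del Pezzo surfaces]{Flexibility of anticanonical cones\\ over Du Val del Pezzo surfaces}
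\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a del Pezzo surface with Du Val singularities. If all of them are of type $\mathrm A$, then the anticanonical cone over $Y$ is either rigid or flexible. Otherwise the cone is not flexible, and we compute its Makar-Limanov invariant. More generally, no affine cone over a normal projective surface with a non-cyclic quotient singularity is flexible.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed and has characteristic zero.
Given an affine variety $X$, we write $\SAut X$ for the group generated by all actions of the additive group $\G_a$ on $X$. Its algebra of invariants is the \emph{Makar-Limanov invariant} $\ML(X)$. The variety $X$ is \emph{rigid} if $\SAut X$ is trivial, and \emph{flexible} if the velocity vectors of $\G_a$-actions span the tangent space at every smooth point. It is \emph{generically flexible} if $\SAut X$ has an open orbit.

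Flexibility is a very strong form of homogeneity.

\begin{theorem}[{\cite[Theorem 0.1]{AFKKZ}}]\label{th:AFKKZ}
An affine variety $X$ of dimension at least two is flexible if and only if $\SAut X$ is transitive on its smooth locus. In this case the action on the smooth locus is $m$-transitive for every $m$.
\end{theorem}

By the \emph{affine cone} over a normal projective variety $Y$ with an ample Cartier divisor $H$ we mean the spectrum of $\bigoplus_{n\ge0}H^0(Y,nH)$. For a cone $X$ one also considers the algebra $\ML^h(X)\supset\ML(X)$ of functions killed by all homogeneous locally nilpotent derivations. Kishimoto, Prokhorov and Zaidenberg posed the problem of describing the cones with $\ML^h(X)=\K$, see the Problem following \cite[Theorem 3.26]{KPZ11}.

Anticanonical cones over del Pezzo surfaces with Du Val singularities are the basic test case. The rigid ones were classified in a series of papers completed by Cheltsov, Park and Won \cite{CPW}, see the survey \cite{CPPZ}. For smooth surfaces the remaining cones are flexible \cite{AKZ,P13,PW}. For singular surfaces flexibility has been established in particular families: toric surfaces \cite{AKZ}, certain polarizations of quartic surfaces with one node \cite{Won}, and certain blowups of weighted projective planes \cite{KLS}.

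In this paper we decide flexibility and generic flexibility, and compute $\ML$ and $\ML^h$, for the anticanonical cone $X$ over every Du Val del Pezzo surface $Y$, see Theorem~\ref{th:main}. This solves the problem of \cite{KPZ11} for this class of cones. If $Y$ has only singularities of type $\tA$, then $X$ is flexible as soon as it admits one nontrivial $\G_a$-action. If $Y$ has a point of type $\tD$ or $\tE$, then $X$ is not flexible. The transcendence degree of $\ML(X)$ then depends only on the type of this point and on $d=K_Y^2$, see Table~\ref{t:main}.

\begin{table}[ht]
\begin{tabular}{c|ccccc|ccc}
$d$ & $\tD_4$&$\tD_5$&$\tD_6$&$\tD_7$&$\tD_8$&$\tE_6$&$\tE_7$&$\tE_8$\\
\hline
4&1&1& & & & & & \\
3&1&0& & & &1& & \\
2&2&1&1& & &1&1& \\
1&3&1&2&1&1&1&1&1
\end{tabular}
\medskip
\caption{Transcendence degree of $\ML(X)$. Empty cells do not occur.}\label{t:main}
\end{table}

The obstruction to flexibility is not special to del Pezzo surfaces or to the anticanonical polarization. We show that every affine cone over a normal projective surface with a non-cyclic quotient singularity contains an $\SAut$-invariant divisor, see Corollary~\ref{c:quot}.

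In Section 2 we give a flexibility criterion in terms of coverings by Danielewski surfaces.
In Section 3 we construct invariant divisors from Seshadri constants.
In Section 4 we recall facts on del Pezzo surfaces and normalize their equations.
In Section 5 we construct the coverings in type $\tA$.
In Section 6 we compute the invariants in types $\tD$ and $\tE$.
In Section 7 we deduce the classification.

\section{Flexibility criterion}

In this section and the next one, $Y$ is a normal projective surface, $H$ is an ample Cartier divisor on $Y$, and
\[
S=\bigoplus_{n\ge0}S_n,\qquad S_n=H^0(Y,nH),\qquad X=\Spec S.
\]
The threefold $X$ is normal, and $X\setminus\{0\}\to Y$ is a principal $\G_m$-bundle. For a homogeneous element $a\in S$ of positive degree we denote by $X_a$ and $Y_a$ the open subsets where $a\ne0$. Let $G\subset\SAut X$ be the subgroup generated by the flows of homogeneous locally nilpotent derivations. It is normalized by $\G_m$, and $\ML^h(X)=S^G$.

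The criterion below is a variant of \cite[Theorem 1.4]{MPS} and \cite[Theorem 2.4]{P21}. As there, we extend $\G_a$-actions from charts to the cone and compare orbits by homotheties. Danielewski surfaces are used in a similar role in \cite{KLS}.

\begin{definition}
The subset $X_a$ is a \emph{Danielewski chart} if there are homogeneous elements $g,t,c\in S[1/a]$ such that
\[
S[1/a]=\K[a^{\pm1}][g,t,c]\big/\big(gt-P(c)\big),
\]
where $P\in\K[a^{\pm1}][c]$ has positive degree in $c$.
\end{definition}

\begin{remark}\label{r:chart}
It is enough to find homogeneous generators $g,t,c$ of $S[1/a]$ over $\K[a^{\pm1}]$ that satisfy such a relation, because both sides are three-dimensional domains. If $\deg a=1$, then $S[1/a]=\K[Y_a][a^{\pm1}]$. In this case it is enough that $Y_a$ be isomorphic to a surface $gt=P(c)$ with nonconstant $P\in\K[c]$. The plane $\AA^2$ is such a surface.
\end{remark}

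\begin{lemma}\label{l:level}
Let $X_a$ be a Danielewski chart. For every $\lambda\ne0$, the smooth points of $X$ with $a=\lambda$ lie in one $G$-orbit. Moreover, $\ML^h(X)\subset\K[a]$.
\end{lemma}
\begin{proof}
Homotheties permute the surfaces $V_\lambda=\{a=\lambda\}$, $\lambda\neq0$, transitively. So we may take $\lambda$ general. Then $V_\lambda$ is an irreducible surface $gt=P(c)$ with $P$ nonconstant. By Euler's formula, a smooth point of $X$ on $V_\lambda$ is a smooth point of $V_\lambda$.

The derivations
\[
\delta_1=g\,\partial_c+P'(c)\,\partial_t,\qquad \delta_2=t\,\partial_c+P'(c)\,\partial_g
\]
of $S[1/a]$ are homogeneous and locally nilpotent, and they kill $a$. After multiplication by a power of $a$ they preserve $S$. Thus, their flows on $V_\lambda$ are induced by elements of $G$.

The flow of $\delta_2$ is transitive on the line $\{t=1\}$. The flow of $\delta_1$ brings any point with $g\ne0$ to this line, because $P$ is surjective. Likewise, the flow of $\delta_2$ brings any point with $t\ne0$ to the line $\{g=1\}$. At a smooth point with $g=t=0$ we have $\delta_1(t)=P'(c)\ne0$, so this point can be moved to one with $t\ne0$. This proves the first claim.

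The algebra $S^G$ is graded. A nonzero homogeneous $f\in S^G$ restricts to a nonzero constant on $V_1$. The roots of unity of order $\deg a$ preserve $V_1$, so $\deg a$ divides $\deg f$. Hence $f$ is proportional to a power of $a$.
\end{proof}

\begin{theorem}\label{th:crit}
Assume that $X$ has two Danielewski charts $X_a\ne X_b$. Then $G$ has an open orbit, and this orbit contains the smooth points of every Danielewski chart. In particular, if Danielewski charts cover the smooth locus of $X$, then $X$ is flexible and $\ML^h(X)=\K$.
\end{theorem}
\begin{proof}
The function $b$ is not constant on $V=\{a=1\}$, for otherwise $b^{\deg a}$ and $a^{\deg b}$ would be proportional. By Lemma~\ref{l:level}, the smooth points of $X$ on $V$ lie in one $G$-orbit $O$. By the same lemma, $O$ contains the smooth points of $\{b=\lambda\}$ for almost all $\lambda$. So $O$ is dense, and it is open by \cite[Proposition 1.3]{AFKKZ}.

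The open orbit is unique, hence stable under $\G_m$. Therefore, for every Danielewski chart $X_f$ it meets each level set $\{f=\lambda\}$, $\lambda\ne0$, and Lemma~\ref{l:level} applies again.

Finally, one chart cannot cover the smooth locus, since its complement is a divisor and $X$ is normal. The last claim now follows from Theorem~\ref{th:AFKKZ}.
\end{proof}

\section{Invariant divisors}

Here we use Makar-Limanov's method of passing to an associated graded derivation \cite{ML,KML}. We apply it to a filtration defined by a singular point of $Y$ and its Seshadri constant.

\begin{definition}
Let $v$ be a valuation of $\K(Y)$ with value group $\ZZ$ centered at a point $p\in Y$. Put
\[
\fa_j=\{\varphi\in\cO_{Y,p}\mid v(\varphi)\ge j\},\qquad R=\bigoplus_{j\ge0}R_j,\qquad R_j=\fa_j/\fa_{j+1}.
\]
We call $v$ \emph{rigid} if the $\cO_{Y,p}$-algebra $\bigoplus\fa_j$ is finitely generated and $\Spec R$ is a rigid surface.
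\end{definition}

\begin{example}\label{ex:val}
A normal affine surface with a nontrivial $\G_a$-action has only cyclic quotient singularities \cite{Miy}. This gives two sources of rigid valuations.
\begin{enumerate}
\item Let $p$ be a non-cyclic quotient singularity, $\widehat\cO_{Y,p}=\K[[s,t]]^\Lambda$, where $\Lambda$ is a finite linear group. Let $v$ be the order of vanishing at the origin, rescaled to have value group $\ZZ$. Then $R=\K[s,t]^\Lambda$.
\item Let $Y$ be given near $p=0$ by an equation $F=0$ in $\AA^3$. Assign positive weights without a common divisor to the coordinates. Assume that the part $F_0$ of $F$ of lowest weight defines a singularity of type $\tD$ or $\tE$. Since $F_0$ is irreducible, the weight filtration on $\cO_{Y,p}$ comes from a valuation $v$, and $\Spec R=\{F_0=0\}$.
\end{enumerate}
\end{example}

\begin{sit}\label{sit:sesh}
Fix a rigid valuation $v$, and let $\sigma\colon Y'\to Y$ be the blowup defined by $\bigoplus\fa_j$. In the examples above it is the usual weighted blowup. The surface $Y'$ is normal, and $\sigma$ has a single exceptional curve $E=\Proj R$. The divisor $-E$ is $\QQ$-Cartier and $\sigma$-ample, and $v=\operatorname{ord}_E$. Put
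\[
L_r=\sigma^*H-rE,\qquad \varepsilon=\max\{r\mid L_r\text{ is nef}\},\qquad L=L_\varepsilon.
\]
Then $\varepsilon>0$, $L\cdot E>0$, and $L_r$ is ample for $0<r<\varepsilon$.

A trivialization of $H$ at $p$ embeds $S$ into $\cO_{Y,p}[\tau]$ so that $S_n\subset\cO_{Y,p}\,\tau^n$. For $f=\varphi\tau^n\in S_n$ we put $v(f)=v(\varphi)$. The formula
\[
\nu_r\Big(\sum f_n\Big)=\min_n\big(v(f_n)-rn\big),\qquad f_n\in S_n,
\]
defines a valuation on $S$, hence on $\K(X)=\K(Y)(\tau)$. We write $\nu=\nu_\varepsilon$.

For a nonzero $f\in S_n$, let $D_f\subset Y'$ be the proper transform of its zero divisor. It meets $E$ in the zero set of the initial form $\bar f\in R_{v(f)}$, and
\begin{equation}\label{eq:D}
D_f\equiv nL-\nu(f)E.
\end{equation}
\end{sit}

\begin{proposition}\label{pr:raise}
Let $\delta$ be a nonzero locally nilpotent derivation of $S$, not necessarily homogeneous. Then $\nu\ge0$ on $\ker\delta$, and $\nu(\delta f)>\nu(f)$ for every nonzero $f\in S$.
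\end{proposition}
\begin{proof}
Fix a rational $r$ with $0<r<\varepsilon$. The graded algebra $\hat S$ associated with $\nu_r$ is the subalgebra of $R[\tau]$ spanned by the elements $\bar f\tau^n$ with $f\in S_n$. Here $R_j\tau^n$ has degree $j-rn$.

Choose $m>0$ so that $mH$ and $mL_r$ are very ample Cartier divisors. Then $\tau^m\in\hat S$. For fixed $j$ and all large $n$, the map $S_n\to\cO_{Y,p}/\fa_{j+1}$ is onto. Hence
\begin{equation}\label{eq:loc}
\hat S[\tau^{-m}]=R[\tau^{\pm1}].
\end{equation}

\emph{Step 1. Every homogeneous element of $R[\tau^{\pm1}]$ of degree at most zero is integral over $\hat S$.}
Two general sections of $mL_r$ have no common zero on $E$. They give $f_1,f_2\in S_m$ with $v(f_i)=rm$ such that $R$ is finite over $\K[\bar f_1,\bar f_2]$. It suffices to treat an element $\rho\tau^n$ with $\rho\in R_j$ and $j\le rn$. We have an equation
\[
\rho^l+\sum_{i=1}^l c_i(\bar f_1,\bar f_2)\,\rho^{l-i}=0,
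\]
where $c_i$ is zero or a binary form of degree $ij/(rm)$. Multiplying it by $\tau^{ln}$, we get a monic equation for $\rho\tau^n$. Its nonzero coefficients are
\[
c_i(\bar f_1\tau^m,\bar f_2\tau^m)\,\tau^{i(n-j/r)}\in\hat S[\tau].
\]
Since $\tau$ is integral over $\hat S$, so is $\rho\tau^n$.

\emph{Step 2. The graded derivation.}
Let $y_1,y_2$ be local coordinates on $Y'$ at a general point of $E$. Then $\delta$ is a $\K(X)$-linear combination of $\partial_{y_1},\partial_{y_2},\partial_\tau$, and each of these lowers $\nu_r$ by at most $1$. As $\nu_r$ is discrete, the minimum
\[
e=\min_{0\ne f\in S}\big(\nu_r(\delta f)-\nu_r(f)\big)
\]
exists. Thus $\delta$ induces a nonzero derivation $\hat\delta$ of $\hat S$ of degree $e$. Let $\hat f\in\hat S$ denote the initial term of $f\in S$. If $\delta^kf=0$, then $\hat\delta^k\hat f=0$. In particular, $\hat\delta$ is locally nilpotent.

\emph{Step 3. The kernel of $\hat\delta$ contains no nonzero homogeneous element of negative degree.}
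Suppose that $\varphi$ is such an element. For large $N$, the element $\psi=\varphi^N/\tau^m$ has negative degree, so it is integral over $\hat S$ by Step 1. Let $Q$ be the fraction field of $\ker\hat\delta$. Inverting the nonzero elements of $\ker\hat\delta$ turns $\hat S$ into a polynomial ring $Q[t]$, see \cite[Chapter 1]{Fr}. This ring is integrally closed, so $\psi\in Q[t]$. The product $\psi\tau^m=\varphi^N$ lies in $Q$, whence $\tau^m\in Q$.

By \eqref{eq:loc}, $\hat\delta$ then extends to a nonzero locally nilpotent derivation of $R[\tau^{\pm1}]$ that kills $\tau$. Specializing $\tau$ to a general constant, we obtain a nonzero locally nilpotent derivation of $R$. This contradicts the rigidity of $v$.

\emph{Step 4. Passage to the limit.}
By Step 3, we have $\nu_r\ge0$ on $\ker\delta$. Choose, independently of $r$, a section $w\in S_{m_0}$ with $m_0>0$ and $w(p)\ne0$, and an integer $k_0>0$ with $\delta^{k_0}w=0$. The last nonzero element of the sequence $\hat\delta^k\hat w$ lies in $\ker\hat\delta$. Its degree is $ke-rm_0$ for some $k<k_0$. By Step 3, we get $e\ge rm_0/k_0$, that is,
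\[
\nu_r(\delta f)\ge\nu_r(f)+rm_0/k_0\qquad\text{for all }f\in S.
\]
Both assertions follow as $r$ tends to $\varepsilon$.
\end{proof}

\begin{theorem}\label{th:obstr}
Let $v$ be a rigid valuation, and keep the notation of \ref{sit:sesh}.
\begin{enumerate}
\item If $L^2=0$, then every nonzero locally nilpotent derivation of $S$ has kernel $\{f\in S\mid\nu(f)\ge0\}$.
\item If $L^2>0$, then there is an irreducible curve $C\subset Y$ whose proper transform $C'$ satisfies $L\cdot C'=0$. The cone over every such curve is $\SAut X$-invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Intersecting \eqref{eq:D} with the nef class $L$, we get $\nu(f)\le0$ for every nonzero homogeneous $f$. Hence the same holds for every nonzero $f\in S$. By Proposition~\ref{pr:raise}, the inequality $\nu(f)\ge0$ therefore implies $\delta f=0$. The converse is part of that proposition.

(2) The class $L$ is big, so there is a nonzero homogeneous $f$ with $\nu(f)>0$. For $r$ slightly larger than $\varepsilon$, the class $L_r$ is not nef and is a positive combination of $L$ and $D_f$. So it is negative on some component of $D_f$. Letting $r$ tend to $\varepsilon$, we find a component $C'$ of $D_f$ with $L\cdot C'=0$.

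Now let $C$ be any curve with $L\cdot C'=0$. Then $E\cdot C'=(H\cdot C)/\varepsilon>0$. By \eqref{eq:D}, every nonzero homogeneous $h$ with $\nu(h)>0$ satisfies $D_h\cdot C'<0$, and so vanishes on $C$. Thus, every $h\in S$ with $\nu(h)>0$ vanishes on the cone over $C$.

Given a nonzero locally nilpotent derivation $\delta$, let $h$ be the last nonzero element of the sequence $\delta^kf$. Then $\delta h=0$, and $\nu(h)>0$ by Proposition~\ref{pr:raise}. The cone over $C$ is an irreducible component of $\{h=0\}$, so the flow of $\delta$ preserves it.
\end{proof}

\begin{corollary}\label{c:quot}
Let $Y$ be a normal projective surface with a non-cyclic quotient singularity. Then every affine cone $X$ over $Y$ contains an $\SAut X$-invariant divisor. In particular, $X$ is not flexible.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:obstr} to the valuation of Example~\ref{ex:val}(1). In case (1), the algebra $\ML(X)$ has transcendence degree at least two, and we take the zero set of a nonconstant invariant. In case (2), we take the cone over $C$. Since $X$ is normal, the divisor contains smooth points.
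\end{proof}

\begin{corollary}\label{c:pair}
Let $v$ be a rigid valuation, and let $f,f'\in S$ be homogeneous of positive degrees $n,n'$. Assume that $p$ is their only common zero on $Y$, and that $\bar f,\bar f'$ have no common zero on $E$. If $v(f)/n\ge v(f')/n'$, then $f\in\ML(X)$.
\end{corollary}
\begin{proof}
Put $\mu=v(f)/n$ and $\mu'=v(f')/n'$. The divisors $D_f$ and $D_{f'}$ are disjoint, and
\[
L_{\mu'}\equiv\tfrac1{n'}D_{f'}\equiv\tfrac1nD_f+(\mu-\mu')E.
\]
These two effective divisors have no common component, so $L_{\mu'}$ is nef. It has degree zero on each component of $D_f$, so it is not ample. Hence $\varepsilon=\mu'$ and $L^2=(\mu-\mu')\,L\cdot E$.

If $\mu=\mu'$, then $\nu(f)=0$, and Theorem~\ref{th:obstr}(1) applies. If $\mu>\mu'$, then every component of $\{f=0\}\subset X$ is invariant by Theorem~\ref{th:obstr}(2). Since $X$ is normal and has only constant units, $f$ is a semi-invariant of every $\G_a$-action. The group $\G_a$ has no characters, so $f$ is an invariant.
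\end{proof}

\section{Del Pezzo surfaces}

From now on $Y$ is a del Pezzo surface of degree $d$ with at most Du Val singularities, and $H=-K_Y$.

\begin{sit}\label{sit:facts}
We use the following standard facts, see \cite{HW} and \cite[Chapter 8]{Dolg}.
\begin{itemize}
\item If $d=1$, then $X$ is a hypersurface $y^2=x^3+a_2x^2+a_4x+a_6$. The variables $w,z,x,y$ have degrees $1,1,2,3$, and $a_i$ is a form of degree $i$ in $w,z$. The point $w=z=0$ of $Y$ is smooth.
\item If $d=2$, then $X$ is a hypersurface $y^2=F(w,z,x)$, where $F$ is a quartic form and $\deg y=2$.
\item If $d\ge3$, then $S$ is generated by $S_1$, and $Y\subset\PP^d$ has degree $d$. For $d=4$ it is a complete intersection of two quadrics.
\item The minimal resolution of $Y$ has no curves of self-intersection less than $-2$. The only singular surface with $d\ge8$ is $\PP(1,1,2)$.
\item Points of type $\tD$ or $\tE$ occur only for $d\le4$. For $d=1$, a point of type $\tD_4$ can be accompanied only by points of types $\tA_1,\tA_2,\tA_3,\tD_4$, since the roots orthogonal to $\tD_4$ in $\tE_8$ form a system of type $\tD_4$.
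\end{itemize}
Recall also that the quadratic part of a local equation has rank $3$ at a point of type $\tA_1$, rank $2$ at a point of type $\tA_n$ with $n\ge2$, and rank $1$ in types $\tD$ and $\tE$.
\end{sit}

The next theorem combines the classification of anticanonically polar cylinders in \cite{CPW} with the criterion of \cite{KPZ13}.

\begin{theorem}[\cite{CPW,KPZ13}]\label{th:CPW}
The cone $X$ is rigid exactly in the following cases:
\begin{itemize}
\item $d=3$ and $Y$ is smooth;
\item $d=2$ and every singular point of $Y$ is of type $\tA_1$;
\item $d=1$ and every singular point of $Y$ is of type $\tA_1$, $\tA_2$, $\tA_3$ or $\tD_4$.
\end{itemize}
\end{theorem}

\begin{sit}\label{sit:quartic}
Given a singular point $p\in Y$, we always choose the coordinates so that all of them vanish at $p$, except for one coordinate $w$ of degree one.

For $d=4$, some quadric containing $Y$ is singular at $p$. So $Y$ is given by
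\[
q=0,\qquad w\ell=h,
\]
where the quadratic forms $q,h$ and the linear form $\ell\ne0$ do not involve $w$. The rank of $q$ is at least $3$, and the tangent cone at $p$ is $\{q=\ell=0\}$.

Assume that $q$ has rank $3$ and that this tangent cone is a pair of planes or a double plane. In suitable coordinates $w,z,x,u,y$ we then have $q=zx-u^2$, and $\ell=u$ or $\ell=z$ respectively. The form $h$ contains the monomial $y^2$. Otherwise $Y$ would contain the line $z=x=u=0$ and would be singular along it.
\end{sit}

\begin{lemma}\label{l:formA}
Let $p\in Y$ be of type $\tA_n$. Assume that $d=3$, or that $d=2$ and $n\ge2$, or that $d=1$ and $n\ge4$. Then in suitable homogeneous coordinates $w,a,b,c$ the cone $X$ is given by
\begin{equation}\label{eq:A}
w\,(ab-\theta c^k)=h(a,b,c),\qquad\theta\in\K,\quad k\ge2,
\end{equation}
and the line $a=b=c=0$ lies over $p$.
\end{lemma}
\begin{proof}
For $d=3$, the equation is linear in $w$, and the coefficient of $w$ is a quadratic form of rank at least two.

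For $d=2$, the equation is $y^2=w^2z^2+wf_3(z,x)+f_4(z,x)$. Write $f_3=\theta x^3+zf_2$ and $y=y_1+wz$. We get
\[
w\,\big(z(2y_1-f_2)-\theta x^3\big)=f_4-y_1^2,
\]
and we take $(a,b,c)=(z,\,2y_1-f_2,\,x)$.

For $d=1$, let $\Phi(x,z)$ be the right-hand side of the equation at $w=1$. If $z$ divides $a_2$, then $\Phi(x,0)=x^3$, and a point of type $\tA$ can only be $\tA_1$ or $\tA_2$. So we may assume that $a_2(1,0)=1$. The equation $\partial_x\Phi=0$ then has a power series solution $x(z)$ with $x(0)=0$, and $n+1$ is the order of $\Phi(x(z),z)$.

After a substitution $x\mapsto x+\lambda_1wz+\lambda_2z^2$ we have $x(z)=O(z^3)$, that is, $z^3$ divides $a_4$. Then $\Phi(x(z),z)\equiv a_6(1,z)$ modulo $z^6$, so $z^5$ divides $a_6$. Putting $y=y_1+wx$, we obtain
\[
w\,\big(x(2y_1-\alpha zx-\beta z^3)-\theta z^5\big)=h(x,y_1,z)
\]
for some $\alpha,\beta,\theta\in\K$. We take $(a,b,c)=(x,\,2y_1-\alpha zx-\beta z^3,\,z)$.
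\end{proof}

\begin{lemma}\label{l:formDE}
Let $p\in Y$ be of type $\tD$ or $\tE$. Then in suitable coordinates $X$ is given by
\begin{align*}
d=4:&\quad zx=u^2,\quad wz=y^2+\alpha x^2+\beta ux;\\
d=3:&\quad wz^2=c(x,y)+z\,q(x,y);\\
d=2:&\quad y^2=w\,c(x,z)+\alpha x^4+\beta x^3z+z^2q(x,z);\\
d=1:&\quad y^2=x^3+\kappa wzx^2+(\beta w+\beta'z)z^3x+(\alpha w^2+\alpha'wz+\alpha''z^2)z^4.
\end{align*}
Here $c$ is a cubic form, $q$ is a quadratic form, and the conditions in one row of Table~\ref{t:DE} hold. The weights in that row define a rigid valuation $v$ at $p$, and the last column gives the equation of $\Spec R$.
\end{lemma}

\begin{table}[ht]
\small
\begin{tabular}{c|c|l|c|l}
$d$&type&conditions&$v(z),v(x),v(y)$&$\Spec R$\\
\hline
4&$\tD_4$&$\alpha\ne0$&$4,2,2$&$u^2=x(y^2+\alpha x^2)$\\
 &$\tD_5$&$\alpha=0$, $\beta\ne0$&$6,2,3$&$u^2=x(y^2+\beta ux)$\\
\hline
3&$\tD_4$&$c$ squarefree, $c(0,1)\ne0$&$3,2,2$&$z^2=c(x,y)$\\
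 &$\tD_5$&$c=x^2y$, $q=y^2$&$4,3,2$&$z^2=x^2y+zy^2$\\
 &$\tE_6$&$c=y^3$, $q(1,0)=1$&$6,3,4$&$z^2=y^3+zx^2$\\
\hline
2&$\tD_4$&$c$ squarefree&$2,2,3$&$y^2=c(x,z)$\\
 &$\tD_5$&$c=xz^2$, $\alpha\ne0$&$3,2,4$&$y^2=xz^2+\alpha x^4$\\
 &$\tD_6$&$c=xz^2$, $\alpha=0$, $\beta\ne0$&$4,2,5$&$y^2=xz^2+\beta x^3z$\\
 &$\tE_6$&$c=z^3$, $\alpha\ne0$&$4,3,6$&$y^2=z^3+\alpha x^4$\\
 &$\tE_7$&$c=z^3$, $\alpha=0$, $\beta\ne0$&$6,4,9$&$y^2=z^3+\beta x^3z$\\
\hline
1&$\tD_5$&$\kappa=1$, $\alpha\ne0$&$2,3,4$&$y^2=zx^2+\alpha z^4$\\
 &$\tD_6$&$\kappa=1$, $\alpha=0$, $\beta^2\ne4\alpha'$&$2,4,5$&$y^2=zx^2+\beta z^3x+\alpha'z^5$\\
 &$\tD_7$&$\kappa=1$, $\alpha=\alpha'=\beta=0$, $\alpha''\ne0$&$2,5,6$&$y^2=zx^2+\alpha''z^6$\\
 &$\tD_8$&$\kappa=1$, $\alpha=\alpha'=\alpha''=\beta=0$, $\beta'\ne0$&$2,6,7$&$y^2=zx^2+\beta'z^4x$\\
 &$\tE_6$&$\kappa=0$, $\alpha\ne0$&$3,4,6$&$y^2=x^3+\alpha z^4$\\
 &$\tE_7$&$\kappa=\alpha=0$, $\beta\ne0$&$4,6,9$&$y^2=x^3+\beta z^3x$\\
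 &$\tE_8$&$\kappa=\alpha=\beta=0$, $\alpha'\ne0$&$6,10,15$&$y^2=x^3+\alpha'z^5$
\end{tabular}
\medskip
\caption{Points of types $\tD$ and $\tE$. For $d=4$ the local coordinates are $u,x,y$, and $2v(u)=v(z)+v(x)$.}\label{t:DE}
\end{table}

\begin{proof}
Let $d=4$. The tangent cone is a double plane, so the quadric $q$ of \ref{sit:quartic} has rank $3$, and $Y$ is given by $zx=u^2$, $wz=h$. We complete the square in $y$, replace $u^2$ by $zx$ in $h$, and absorb the multiples of $z$ into $w$. If $\alpha=\beta=0$, then $Y$ is singular along a line.

Let $d=3$. The coefficient of $w$ is $z^2$, and we absorb all multiples of $z^2$ into $w$. We have $c\ne0$ because $Y$ is irreducible. If $c$ has a multiple root, then $q$ does not vanish there, since $Y$ is not singular along a line. For $c=x^2y$, we remove the terms $xy$ and $x^2$ of $q$ by adding multiples of $z$ to $x$ and $y$.

Let $d=2$. The quartic $F$ has a triple point, so it is linear in $w$ with coefficient $c\ne0$. If $z^2$ divides $c$, then $(\alpha,\beta)\ne(0,0)$, because $F$ is reduced.

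Let $d=1$. The polynomial $\Phi(x,z)$ from the previous proof has no terms of degree less than three, and its cubic part is monic in $x$. If this cubic is squarefree, then $p$ is of type $\tD_4$. \emph{This case is excluded from the statement and from Table~\ref{t:DE}}; it is covered by Theorem~\ref{th:CPW}.

Otherwise a substitution $x\mapsto x+\lambda wz$ makes the cubic part divisible by $x^2$. Then $z$, $z^3$, $z^4$ divide $a_2$, $a_4$, $a_6$ respectively. If $z^2$ does not divide $a_2$, we change $w$ so that $a_2=wz$. If it does, we remove $a_2$ by a substitution $x\mapsto x+\lambda z^2$. This gives the stated equation with $\kappa\in\{0,1\}$.

If $\kappa=1$, $\alpha=0$ and $\beta^2=4\alpha'$, we substitute $x\mapsto x-\beta z^2/2$ and add a multiple of $z$ to $w$ to get $\beta=\alpha'=0$. Then $(\alpha'',\beta')\ne(0,0)$ by normality. If $\kappa=\alpha=\beta=0$, then $\alpha'\ne0$, since otherwise $w$ does not occur in the equation and $p$ is not Du Val.

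In each row, the last column is the part of lowest weight of the local equation at $w=1$. It defines a singularity of the indicated type, so Example~\ref{ex:val}(2) applies.
\end{proof}

Thus Lemma~\ref{l:formDE} is asserted, and will be used, only for pairs (degree, type) other than $(1,\tD_4)$.

\section{Charts}

\begin{proposition}\label{pr:low}
Under the assumptions of Lemma~\ref{l:formA}, the smooth locus of $X$ is covered by Danielewski charts.
\end{proposition}
\begin{proof}
We use equation \eqref{eq:A} and put $g=ab-\theta c^k$. Let $o\in X$ be a smooth point. Then $a,b,c$ do not all vanish at $o$.

We have $\K[b^{\pm1}][a,c]=\K[b^{\pm1}][g,c]$. In this ring $h=P_b(c)+gh'$, where $P_b=h(\theta c^k/b,\,b,\,c)$. With $t=w-h'$ we obtain
\[
S[1/b]=\K[b^{\pm1}][g,t,c]\big/\big(gt-P_b(c)\big).
\]
The element $P_b$ is homogeneous, and it is nonzero because $S$ is a domain. If it does not involve $c$, then it is a unit, and so $g$ has no zeros on $X_b$. Thus, if $g(o)=0$ and $b(o)\ne0$, then $X_b$ is a Danielewski chart containing $o$. The same holds for $a$, with $P_a=h(a,\,\theta c^k/a,\,c)$. It remains to consider the points where $g\ne0$ or $a=b=0$.

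Assume that $\theta\ne0$. All the remaining smooth points lie in $X_g$. This is a Danielewski chart, because $S[1/g]$ is generated over $\K[g^{\pm1}]$ by $a,b,c$, and $ab=g+\theta c^k$.

Assume that $\theta=0$ and $h(0,0,c)\ne0$. Then $P_a$ involves $c$, so $X_a\supset X_g$ is a Danielewski chart. There are no smooth points with $a=b=0$.

Finally, assume that $\theta=0$ and $h(0,0,c)=0$. The plane $a=b=0$ lies in $X$, and $X$ is not singular along it. Up to swapping $a$ and $b$, we therefore have
\[
h=a\,h_1(a,b,c)+b\,h_2(b,c),\qquad h_1(0,0,c)=\mu c^j,\quad\mu\ne0.
\]
Here $j>0$, since $\deg h_1=\deg w+\deg b$. Again $P_a$ involves $c$, so $X_a\supset X_g$ is a Danielewski chart.

Put $s=wb-h_1$. Then $as=bh_2$, so $S[1/s]$ is generated over $\K[s^{\pm1}]$ by $b,w,c$. Moreover,
\[
s=wb-h_1(bh_2/s,\,b,\,c)=bt-\mu c^j,
\]
where $t$ is homogeneous and $t-w\in\K[s^{\pm1}][b,c]$. Hence $X_s$ is a Danielewski chart. It contains all points with $a=b=0$ and $c\ne0$.
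\end{proof}

\begin{sit}\label{sit:proj}
Let $4\le d\le7$, and let $p\in Y$ be a point of type $\tA$. Write $S_1=\K w\oplus V$, where $V$ consists of the sections vanishing at $p$. Let $\pi\colon Y\dashrightarrow Z\subset\PP^{d-1}$ be the projection from $p$.

Since $p$ is a double point, $Z$ is a nondegenerate surface and $\deg\pi\cdot\deg Z=d-2$. Thus $\pi$ is birational, and $Z$ has minimal degree. So $Z$ is the Veronese surface, a smooth rational normal scroll, or a cone over a rational normal curve \cite{EH}. The maximal ideal of $p$ becomes invertible on the minimal resolution of $Y$, so this resolution dominates the minimal resolution of $Z$. By \ref{sit:facts}, the only possible cone is the quadric cone.

The exceptional divisor of the blowup of $Y$ at $p$ maps isomorphically onto a reduced plane conic $\Gamma\subset Z$. Hence $w$, viewed as a rational section of $\cO_Z(1)$, has polar divisor $\Gamma$. Its zero divisor $\Delta$ is equivalent to $M+\Gamma$, where $M$ is the hyperplane class of $Z$.
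\end{sit}

\begin{lemma}\label{l:plane}
Let $a\in V$ be such that $Z_a\cong\AA^2$. Then $X_a$ is a Danielewski chart in each of the following cases:
\begin{enumerate}
\item $\Gamma\cap Z_a$ is empty;
\item $\Gamma\cap Z_a$ is a coordinate line, and it meets $\Delta$.
\end{enumerate}
The curve $\Gamma\cap Z_a$ meets $\Delta$ whenever some point of $Y_a$ projects to $\Gamma$.
\end{lemma}
\begin{proof}
We have $\K[Y_a]=\K[Z_a][w/a]$ and $w/a=h/g$, where $g$ and $h$ are coprime equations of $\Gamma$ and $\Delta$ in $Z_a$. Hence $Y_a$ is the surface $gt=h$ in $Z_a\times\AA^1$. This gives the last claim, and it gives $Y_a\cong\AA^2$ in case (1). In case (2), choose coordinates $g,c$ on $Z_a$ and write $h=P(c)+gh'$. The polynomial $P$ is nonzero and has a root, and $Y_a$ is given by $g(t-h')=P(c)$. We conclude by Remark~\ref{r:chart}.
\end{proof}

\begin{proposition}\label{pr:high}
If $4\le d\le7$ and $Y$ has a singular point of type $\tA$, then the smooth locus of $X$ is covered by Danielewski charts.
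\end{proposition}
\begin{proof}
Let $o\in Y$ be a smooth point. We look for a Danielewski chart $X_a$ with $a(o)\ne0$. On a smooth scroll we denote a ruling by $F$. The complement of a section and a ruling is an $\AA^1$-bundle over $\AA^1$. So it is a plane, and its fibers and sections are coordinate lines.

\emph{Case 1: $\Gamma$ is smooth.}
If $Z$ is a smooth scroll, then $\Gamma$ is a section, since otherwise every ruling would lie in the plane of $\Gamma$. Then $M\sim\Gamma+(d-4)F$ and $\Gamma^2=6-d$. On the other two surfaces $\Gamma^2>0$. In all cases $\Delta\cdot\Gamma=2+\Gamma^2>0$, and we fix a point $o'\in\Delta\cap\Gamma$.

The projection is an isomorphism over $Z\setminus\Gamma$, so $\pi(o)$ is not the vertex of a quadric cone. We choose $a\in V$ with the following zero divisor on $Z$.
\begin{itemize}
\item On the Veronese surface $Z\cong\PP^2$, we take twice a general line.
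\item On the quadric cone, we take twice a general ruling.
\item On a smooth scroll, we take $\Sigma+F$. Here $\Sigma$ is a general member of the base point free system $|M-F|$. It is a section with $\Sigma\cdot\Gamma=1$, and $F$ is the ruling through the point $\Sigma\cap\Gamma$, which is a general point of $\Gamma$.
\end{itemize}
In each case $Z_a$ is a plane that contains $\pi(o)$ and $o'$, and $\Gamma\cap Z_a$ is a coordinate line. So Lemma~\ref{l:plane} applies.

\emph{Case 2: $\Gamma$ is reducible, and $Z$ is the quadric cone.}
By \ref{sit:quartic}, the surface $Y$ is given by $zx=u^2$ and $wu=h$, where $h$ contains $y^2$. The point $p$ is the only common zero of $z$ and $x$. Both $Y_z$ and $Y_x$ have the form $ut=P(y)$ with $\deg P=2$.

\emph{Case 3: $\Gamma$ is reducible, and $Z$ is smooth.}
The Veronese surface contains no lines. So $Z$ is a scroll, and $\Gamma$ consists of a directrix line $\Gamma_1$ and a ruling $\Gamma_2$. Put $e=d-3$. Then $M\sim\Gamma_1+eF\sim\Sigma+F$, where $\Sigma$ is a section disjoint from $\Gamma_1$. If $\pi(o)$ is not the node of $\Gamma$, we apply Lemma~\ref{l:plane} to the hyperplane section
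\begin{itemize}
\item $\Gamma_1+e\Gamma_2$, if $\pi(o)\notin\Gamma$;
\item $\Gamma_1+eF$ with $F\ne\Gamma_2$, if $\pi(o)\in\Gamma_2\setminus\Gamma_1$;
\item $\Sigma+\Gamma_2$, if $\pi(o)\in\Gamma_1\setminus\Gamma_2$.
\end{itemize}

Let $\pi(o)$ be the node. Choose $c\in V$ with zero divisor $\Sigma+F$, where $F\ne\Gamma_2$. There are coordinates $\xi,\eta$ on $Z_c\cong\AA^2$ such that
\[
\Gamma_1=\{\eta=0\},\qquad\Gamma_2=\{\xi=0\},\qquad V=c\cdot\langle1,\xi,\eta,\eta\xi,\ldots,\eta\xi^e\rangle.
\]
We have $w/c=h/(\xi\eta)$, where $h$ represents a section of $M+\Gamma$. That is, $h=p_0(\xi)+p_1(\xi)\eta+p_2(\xi)\eta^2$, with $p_0,p_1,p_2$ of degrees at most $3-e$, $2$, $e+1$ respectively. Adding an element of $V$ to $w$, we remove all the terms of $h$ divisible by $\xi\eta$. The surface $Y_c=\{\xi\eta t=h\}$ has a point over the origin, so
\[
h=\alpha_1\eta+\alpha_2\eta^2+\beta_1\xi+\beta_2\xi^2.
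\]

We may assume that $\beta_1\ne0$. Indeed, if $e\ge2$, then $\beta_2=0$, and $h$ is not divisible by $\eta$. If $e=1$, then $\xi$ and $\eta$ play symmetric roles, and $(\alpha_1,\beta_1)\ne(0,0)$ because $o$ is smooth.

Put $b=c\eta\in S_1$ and $s=wb-c^2(\beta_1+\beta_2\xi)\in S_2$. Then $s(o)\ne0$ and
\[
\xi s=b\,(\alpha_1c+\alpha_2b).
\]
So $S[1/s]$ contains $\xi$ and is generated over $\K[s^{\pm1}]$ by $b,w,c$. Finally,
\[
bt=s+\beta_1c^2,\qquad\text{where}\quad t=w-\beta_2c^2(\alpha_1c+\alpha_2b)/s.
\]
Thus $X_s$ is a Danielewski chart.
\end{proof}

\section{Invariants}

\begin{proposition}\label{pr:DE}
Let $Y$ be a surface from Table~\ref{t:DE} other than the cubic of type $\tD_5$. Then
\[
\ML(X)=\ML^h(X)=
\begin{cases}
\K[x,z]&\text{for $d=2$, type $\tD_4$, and for $d=1$, type $\tD_6$;}\\
\K[x]&\text{for $d=1$, types $\tD_7$ and $\tD_8$;}\\
\K[z]&\text{in the remaining cases.}
\end{cases}
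\]
A general $\SAut X$-orbit has dimension one in the first case and two in the others.
\end{proposition}
\begin{proof}
In each of these rows, $p$ is the only common zero of $z$ and $x$ on $Y$, and the origin is the only common zero of their initial forms on $\Spec R$. For $d=4$, note that $\bar z$ equals $y^2+\alpha x^2$ or $y^2+\beta ux$.

We compare $v(z)/\deg z$ with $v(x)/\deg x$, where $\deg x=2$ for $d=1$ and all the other degrees are one. The two ratios are equal in the first case of the statement. The ratio of $x$ is larger in the second case, and that of $z$ is larger in the third. By Corollary~\ref{c:pair}, the indicated algebra is contained in $\ML(X)$. It remains to show that it contains $\ML^h(X)$.

In the first case the equation of $X$ has the form $y^2=wg(x,z)+f(x,z)$. The derivation $g\,\partial_y+2y\,\partial_w$ is homogeneous and locally nilpotent, and its kernel is $S\cap\K(x,z)$. This kernel equals $\K[x,z]$, because the map $(x,z)\colon X\to\AA^2$ is surjective.

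In the other cases, Lemma~\ref{l:level} reduces both remaining claims to showing that $X_x$, respectively $X_z$, is a Danielewski chart. In the second case the equation reads
\[
zt=y^2-x^3,\qquad t=wx^2+\beta'z^3x+\alpha''z^5,
\]
so $X_x$ is such a chart. In the third case we put $z=1$ and use Remark~\ref{r:chart}.
\begin{itemize}
\item We have $Y_z\cong\AA^2$ for $d=4$ and $d=3$, for $d=2$ in types $\tE_6$ and $\tE_7$, and for $d=1$ in type $\tE_8$.
\item For $d=2$ in types $\tD_5$ and $\tD_6$, the surface $Y_z$ has the form $xt=y^2-q(0,1)$.
\item For $d=1$ in type $\tE_7$, it has the form $(\beta x+\alpha')t=y^2-\lambda$ with $\lambda\in\K$.
\item For $d=1$ in types $\tD_5$ and $\tE_6$, put $Q=\kappa x^2+\beta x+\alpha'$. Then $Y_z$ is given by
\[
y^2-\alpha\Big(w+\frac{Q}{2\alpha}\Big)^2=x^3+\beta'x+\alpha''-\frac{Q^2}{4\alpha}.
\]
The left-hand side is a product of two new coordinates, and the right-hand side is a polynomial in $x$ of degree $4$ or $3$.\qedhere
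\end{itemize}
\end{proof}

\begin{proposition}\label{pr:D5}
Let $X=\{wz^2=x^2y+zy^2\}$ be the cone over the cubic of type $\tD_5$. Then the complement of the plane $x=z=0$ in $X$ is an orbit of both $G$ and $\SAut X$.
\end{proposition}
\begin{proof}
Clearly, $Y_z\cong\AA^2$. The surface $Y_x$ is given by $wz^2=y(1+zy)$. The function $t=w(1-zy)+y^3$ satisfies
\[
y=z^2t,\qquad w=t(1+z^3t),
\]
so $\K[Y_x]=\K[z,t]$. By Theorem~\ref{th:crit}, the smooth open set $X_z\cup X_x$ lies in one $G$-orbit. By Corollary~\ref{c:quot}, there is an $\SAut X$-invariant divisor. It misses the open orbit, so it is the plane $x=z=0$.
\end{proof}

\section{Flexibility}

\begin{theorem}\label{th:main}
Let $Y$ be a del Pezzo surface of degree $d$ with at most Du Val singularities, and let $X$ be its anticanonical cone.
\begin{enumerate}
\item Assume that every singular point of $Y$ is of type $\tA$. Then $X$ is flexible, unless it is one of the rigid cones of Theorem~\ref{th:CPW}.
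\item Assume that $Y$ has a point of type $\tD$ or $\tE$. Then $X$ is not flexible. It is rigid for $d=1$ in type $\tD_4$, and generically flexible for $d=3$ in type $\tD_5$. In all the other cases $\ML(X)$ is the polynomial algebra given in Proposition~\ref{pr:DE}.
\end{enumerate}
In every case $\ML(X)=\ML^h(X)$, and the transcendence degree of this algebra equals the codimension of a general $\SAut X$-orbit.
\end{theorem}
\begin{proof}
(1) Suppose that $X$ is not rigid. If $Y$ is toric, then $X$ is flexible by \cite{AKZ}. This covers $\PP(1,1,2)$ and the smooth surfaces with $d\ge6$. The smooth surfaces with $d=4,5$ are treated in \cite{P13,PW}. The actions used in these papers are homogeneous, so $\ML^h(X)=\K$.

In the remaining cases $Y$ is singular and $d\le7$. If $d\ge4$, then Proposition~\ref{pr:high} applies. If $d\le3$, then by Theorem~\ref{th:CPW} there is a point as in Lemma~\ref{l:formA}, and Proposition~\ref{pr:low} applies. By Theorem~\ref{th:crit}, the cone $X$ is flexible and $\ML^h(X)=\K$.

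(2) The cone is not flexible by Corollary~\ref{c:quot}. For $d=1$ in type $\tD_4$ it is rigid by \ref{sit:facts} and Theorem~\ref{th:CPW}. Every other surface appears in Table~\ref{t:DE}, and we apply Propositions~\ref{pr:DE} and~\ref{pr:D5}.
\end{proof}

\begin{corollary}
The following conditions are equivalent:
\begin{enumerate}
\item $\ML^h(X)=\K$;
\item $\ML(X)=\K$;
\item $X$ is generically flexible;
\item $X$ is not rigid and $Y$ has only singularities of type $\tA$, or $Y$ is the cubic surface of type $\tD_5$.
\end{enumerate}
\end{corollary}

\begin{example}
Generically flexible normal varieties with an invariant divisor were constructed only recently \cite{Gai,Nik}. By Proposition~\ref{pr:D5}, the cubic hypersurface $wz^2=x^2y+zy^2$ in $\AA^4$ is one more. It is the only anticanonical cone over a Du Val del Pezzo surface that is generically flexible but not flexible.
\end{example}

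For del Pezzo surfaces with arbitrary quotient singularities, Corollary~\ref{c:quot} reduces the question of flexibility to the cyclic case, which we do not settle here.

\begin{question}
Which del Pezzo surfaces with cyclic quotient singularities have a flexible plurianticanonical cone?
\end{question}

\end{document}
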